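\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Perm}{\mathcal S}

\title{Short proofs of the transport formula and of Schur concavity for constant-composition codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An upper bound for codes of composition $r$ yields one for codes of composition $p$, at a cost measured by mutual information. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii proved that the least cost is the entropy of $p$ minus the entropy of the least common majorant of $p$ and $r$. They deduced that the constant-composition rate and its entropy deficit are Schur-concave.

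We give simpler proofs of both results. The lower bound on the cost is one application of Jensen's inequality to the sums $\sum_a\min\{v_a,t\}$, integrated over $t$. The same sums construct the least common majorant. Schur concavity follows, without the cost formula, from Knuth's device of exchanging two symbols in a prefix of a word, and it holds at every length $n$ up to a factor $(n+1)^{q-1}$.
\end{abstract}

\section{Introduction}

Let $q\geq2$ and $\A=\{0,\dots,q-1\}$. The \textit{composition} of a word $x\in\A^n$ is the vector $\bm w$ whose entry $w_a$ counts the occurrences of $a$ in $x$. Write $T(\bm w)$ for the set of words of composition $\bm w$, write $d_H$ for the Hamming distance, and put
\[
 A_q(n,d;\bm w):=\max\{|C|:\ C\subseteq T(\bm w),\ d_H(x,y)\geq d\text{ for distinct }x,y\in C\}.
\]
For $\delta\in[0,1]$ and a probability vector $p$ on $\A$, the \textit{constant-composition rate} is
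\begin{equation}\label{eq:rate}
 R_q(\delta;p):=\limsup_{n\to\infty}\frac1n\log_qA_q(n,\lceil\delta n\rceil;\bm w_n),
\end{equation}
where $\bm w_n$ are compositions with sum $n$ and $\bm w_n/n\to p$. Their choice does not matter (see Appendix~A).

The idea of moving a bound from one class of codes to another is due to Elias, Bassalygo~\cite{Bas} and Levenshtein~\cite{Lev}. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii~\cite{ABCR} turned it into a transport problem. Let $\Perm_q$ be the group of permutations of $\A$. A \textit{plan} from $p$ to $r$ is a random pair $(X,\Pi)\in\A\times\Perm_q$ such that $X$ has distribution $p$ and $\Pi(X)$ has distribution $r$. The \textit{transport cost} $K_q(p,r)$ is the minimum over all plans of the mutual information
\[
 I_q(X;\Pi)=H_q(p)-H_q(X\mid\Pi),
\]
where $H_q$ is the entropy to base $q$. The main theorem of that paper~\cite[Theorem~3.2]{ABCR} gives explicit optimal plans and the formula
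\begin{equation}\label{eq:cost}
 K_q(p,r)=H_q(p)-H_q(p\vee r),
\end{equation}
where $p\vee r$ is the least common majorant in the majorization order. Its meaning for codes is the inequality
\begin{equation}\label{eq:transport}
 R_q(\delta;p)\leq H_q(p)-H_q(p\vee r)+R_q(\delta;r),
\end{equation}
which amounts to the Schur concavity of both $R_q(\delta;\cdot)$ and $H_q-R_q(\delta;\cdot)$~\cite[Corollary~4.6]{ABCR}. The binary case of these two properties was known earlier~\cite{Lev,Sam,BCCST}. The transport method has since been applied in~\cite{ABCR2}. For general $q$ we know of no proofs of~\eqref{eq:cost} and~\eqref{eq:transport} besides the original ones.

We prove the main theorem in full (Theorem~\ref{thm:cost}) from the following observation. For every plan, $H_q(X\mid\Pi)$ is trivially at most $\min\{H_q(p),H_q(r)\}$. The entropy is an integral over $t$ of the truncated sums $\sum_a\min\{v_a,t\}$, and the trivial bound becomes sharp when it is applied to each $t$ separately. This also gives an integral formula for the cost (Corollary~\ref{cor:integral}), from which the idempotence theorem~\cite[Theorem~4.1]{ABCR} is immediate.

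The original route to~\eqref{eq:transport} double counts sequences in $\Perm_q^n$ of a prescribed joint type with a codeword, passes to mutual information, and then optimizes the plan. We replace these three steps by the pigeonhole principle for $n+1$ explicit isometries (Theorem~\ref{thm:finite}), which come from Knuth's construction of balanced codes~\cite{Knuth}.

No result of~\cite{ABCR} is assumed, and the classical facts on majorization that we need are proved. From information theory~\cite{CT} we use only that conditioning does not increase entropy, and that
\begin{equation}\label{eq:types}
 |T(\bm w_n)|=q^{nH_q(p)+o(n)}\qquad\text{when }\bm w_n/n\to p.
\end{equation}

Section~\ref{sec:tools} contains the finite inequalities for codes. Section~\ref{sec:cost} proves the main theorem and can be read directly after Lemma~\ref{lem:transfers}. Section~\ref{sec:rate} treats the asymptotic rates, and Appendix~A deals with rounding in~\eqref{eq:rate}.

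\section{Main tools}
\label{sec:tools}

For a nonnegative vector $v$ indexed by $\A$, let $v^\downarrow$ be its nonincreasing rearrangement and $F_k(v)$ the sum of its $k$ largest entries. For vectors with equal sums, $v$ \textit{majorizes} $u$, written $u\preceq v$, if $F_k(u)\leq F_k(v)$ for $0\leq k\leq q$. A function $f$ is \textit{Schur-concave} if $u\preceq v$ implies $f(u)\geq f(v)$. Permutations act on vectors by $\sigma(v)_a:=v_{\sigma^{-1}(a)}$.

A \textit{transfer} between the symbols $a$ and $b$ replaces $v$ by $\lambda v+(1-\lambda)\tau(v)$, where $\tau$ is the transposition $(a\,b)$ and $0\leq\lambda\leq1$. In other words, it replaces $v_a$ by any number between $v_a$ and $v_b$, and adjusts $v_b$ to keep the sum. The next lemma and its proof are classical. They go back to Muirhead, Hardy--Littlewood--P\'olya and Rado; see~\cite[Chapters~2 and~4]{MOA}.

\begin{lemma}[Transfers]\label{lem:transfers}
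If $u\preceq v$, then $u^\downarrow$ arises from $v^\downarrow$ by at most $q-1$ transfers, passing through integer vectors if $u$ and $v$ are integral. Moreover, $u\preceq v$ if and only if $u$ is a convex combination of the vectors $\sigma(v)$, $\sigma\in\Perm_q$.
\end{lemma}

\begin{proof}
Sort both vectors. We change $v$ while keeping each of its initial sums at least as large as that of $u$. If $v\neq u$, let $b$ be the first index with $v_b<u_b$. Some $a<b$ has $v_a>u_a$, so $v_a>u_a\geq u_b>v_b$. Hence moving the amount $\min\{v_a-u_a,u_b-v_b\}$ from $v_a$ to $v_b$ is a transfer. Afterwards we still have $v_c\geq u_c$ for all $c<b$, and the initial sums ending at $b$ or later are unchanged. The number of entries in which $u$ and $v$ differ has dropped. It is never $1$, so $q-1$ steps suffice.

The convex hull of the vectors $\sigma(v)$ is closed under transfers and permutations, so it contains every $u\preceq v$. Conversely, any $k$ entries of a vector in this hull sum to at most $F_k(v)$.
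\end{proof}

\subsection{Bassalygo--Elias averaging}

In the rest of this section $d$ is fixed and $A(\bm w):=A_q(n,d;\bm w)$, where $n$ is the sum of the entries of $\bm w$. We need the usual averaging argument~\cite{Bas} in the following form.

\begin{lemma}[Averaging]\label{lem:averaging}
If $B\subseteq T(\bm u)$ is isometric to a subset of $T(\bm w)$, then
\[
 A(\bm u)\,\frac{|B|}{|T(\bm u)|}\leq A(\bm w).
\]
\end{lemma}

\begin{proof}
Permute the coordinates of an optimal code in $T(\bm u)$ uniformly at random. The left-hand side is the expected number of codewords that land in $B$. This number never exceeds $A(\bm w)$.
\end{proof}

\subsection{Knuth's balancing argument revisited}

Knuth~\cite{Knuth} noticed that a binary word of even length can be balanced by complementing a suitable prefix; see~\cite{WISS} for nonbinary versions. We use the same discrete intermediate value argument to carry out a transfer on a code.

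\begin{theorem}[Prefix-exchange inequalities]\label{thm:finite}
Let $\bm u\preceq\bm w$ be compositions with sum $n$, and put $N=(n+1)^{q-1}$. Then
\begin{equation}\label{eq:finite}
 A(\bm w)\leq N A(\bm u)
 \qquad\text{and}\qquad
 \frac{A(\bm u)}{|T(\bm u)|}\leq N\,\frac{A(\bm w)}{|T(\bm w)|}.
\end{equation}
\end{theorem}

\begin{proof}
Renaming the symbols changes none of these quantities. By Lemma~\ref{lem:transfers}, it is enough to prove~\eqref{eq:finite} with $n+1$ in place of $N$ when $\bm u$ arises from $\bm w$ by one transfer, say between $a$ and $b$.

For $0\leq k\leq n$, let $g_k$ be the isometry of $\A^n$ that exchanges the symbols $a$ and $b$ in the first $k$ coordinates. Let $x\in T(\bm w)$. As $k$ runs from $0$ to $n$, the number of symbols $a$ in $g_k(x)$ goes from $w_a$ to $w_b$ in steps of at most one. It therefore equals $u_a$ for some $k$, and then $g_k(x)\in T(\bm u)$. By the pigeonhole principle, for every $C\subseteq T(\bm w)$ there is a $k$ with
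\[
 |g_k(C)\cap T(\bm u)|\geq\frac{|C|}{n+1}.
\]
For the first inequality, let $C$ be an optimal code. For the second, let $C=T(\bm w)$ and apply Lemma~\ref{lem:averaging} to $B=g_k(C)\cap T(\bm u)$.
\end{proof}

\paragraph{Relation with the binary case.}
For $q=2$ the factor in~\eqref{eq:finite} is $n+1$. The proof of binary unimodality by random translations in~\cite[Theorem~1]{BCCST} loses $(n+1)^2$. Some factor is necessary, because exact monotonicity in the weight fails for $n=15$, $d=6$; see~\cite[Section~I]{BCCST}.

\section{The optimal transport cost}
\label{sec:cost}

\subsection{Truncated sums and the least common majorant}

For a probability vector $v$ on $\A$ and $t\geq0$, put
\[
 L_v(t):=\sum_{a\in\A}\min\{v_a,t\}.
\]
For fixed $t$ this is a symmetric concave function of $v$. Since $\int_0^1\min\{x,t\}\,dt/t=x-x\ln x$ for $0\leq x\leq1$, with $0\ln0=0$, we have
\begin{equation}\label{eq:entropy}
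 \int_0^1L_v(t)\,\frac{dt}{t}=1+H_q(v)\ln q.
\end{equation}

\begin{lemma}[The least common majorant as a minimum]\label{lem:join}
For probability vectors, $u\preceq v$ if and only if $L_u\geq L_v$ pointwise. Any two probability vectors $p,r$ have a nonincreasing least common majorant $p\vee r$, and
\[
 L_{p\vee r}=\min\{L_p,L_r\}.
\]
\end{lemma}

\begin{proof}
Replacing the $k$ largest entries of $v$ by $t$ shows that $L_v(t)\leq1+kt-F_k(v)$. Equality holds when these entries are at least $t$ and the others are at most $t$. Hence
\[
 L_v(t)=\min_{0\leq k\leq q}\{1+kt-F_k(v)\},
 \qquad
 F_k(v)=\min_{t\geq0}\{1+kt-L_v(t)\},
\]
which gives the two directions of the first claim.

Like $L_p$ and $L_r$, the function $\ell=\min\{L_p,L_r\}$ is concave and piecewise linear with slopes in $\{0,\dots,q\}$, vanishes at $0$, and equals $1$ on $[1,\infty)$. For $a\in\A$, let $[0,s_a)$ be the possibly empty interval on which its right slope exceeds $a$. Then $s_0\geq\dots\geq s_{q-1}$, and the right slope at $t$ is $|\{a:s_a>t\}|$. Thus $\ell(t)=\sum_a\min\{s_a,t\}$, and large $t$ gives $\sum_as_a=1$. By the first claim, $v$ majorizes both $p$ and $r$ exactly when $L_v\leq\ell=L_s$, that is, when $s\preceq v$. So $s=p\vee r$.
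\end{proof}

These facts have classical sources. The criterion for $u\preceq v$ is that of Hardy, Littlewood and P\'olya~\cite[Chapter~4]{MOA}, and the existence of $p\vee r$ is in~\cite{Bapat,CV}. The construction above is the analogue for probability vectors of those for the convex order~\cite{KR} and for integer partitions~\cite{Bry}. Integrals such as~\eqref{eq:entropy} are standard for $f$-divergences~\cite{LV}.

\subsection{The cost formula}

\begin{theorem}[{Transport formula, \cite[Theorem~3.2]{ABCR}}]\label{thm:cost}
For all probability vectors $p,r$ on $\A$, with $s=p\vee r$,
\[
 K_q(p,r)=H_q(p)-H_q(s).
\]
There are convex combinations $p=\sum_i\alpha_i\sigma_i(s)$ and $r=\sum_j\beta_j\rho_j(s)$ with $\sigma_i,\rho_j\in\Perm_q$, and every choice of them gives an optimal plan
\begin{equation}\label{eq:plan}
 \Pr\{X=x,\Pi=\pi\}=\sum_{i,j:\ \rho_j\sigma_i^{-1}=\pi}\alpha_i\beta_j\,s_{\sigma_i^{-1}(x)}.
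\end{equation}
\end{theorem}

\begin{proof}
Given a plan, let the random vector $V$ be the conditional distribution of $X$ given $\Pi$. Then $\mathbb E\,V=p$, $\mathbb E\,\Pi(V)=r$ and $L_V=L_{\Pi(V)}$. Jensen's inequality and Lemma~\ref{lem:join} give
\begin{equation}\label{eq:jensen}
 \mathbb E\,L_V(t)\leq\min\{L_p(t),L_r(t)\}=L_s(t).
\end{equation}
Integrating by~\eqref{eq:entropy}, we get $H_q(X\mid\Pi)=\mathbb E\,H_q(V)\leq H_q(s)$.

The convex combinations exist by Lemma~\ref{lem:transfers}. Let $S,I,J$ be independent with distributions $s,\alpha,\beta$. Then~\eqref{eq:plan} is the distribution of $X=\sigma_I(S)$ and $\Pi=\rho_J\sigma_I^{-1}$. This is a plan from $p$ to $r$, since $\Pi(X)=\rho_J(S)$. It attains the bound, since $H_q(X\mid\Pi)\geq H_q(X\mid I,J)=H_q(s)$.
\end{proof}

\paragraph{Relation with the original proof.}
The plan~\eqref{eq:plan} and its verification are those of~\cite{ABCR}; the simplification is in the lower bound. The original argument sorts and averages the conditional distributions, and shows through partial sums that this auxiliary vector majorizes $p$ and $r$. It then quotes the lattice property of majorization, the concavity of entropy and its Schur concavity. Here there is no auxiliary vector and none of these three facts is quoted. The only estimate is~\eqref{eq:jensen}, and the lemma behind it is also the proof that $p\vee r$ exists.

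The method allows one to remove the least common majorant from the formula altogether. Write $[x]_+:=\max\{x,0\}$.

\begin{corollary}[Integral form of the cost]\label{cor:integral}
For all probability vectors $p,r$,
\[
 K_q(p,r)=\frac1{\ln q}\int_0^1\bigl[L_p(t)-L_r(t)\bigr]_+\frac{dt}{t}.
\]
Hence $K_q(p,r)=0$ if and only if $r\preceq p$, and $K_q(p,v)\leq K_q(p,r)+K_q(r,v)$ for every probability vector $v$.
\end{corollary}

\begin{proof}
Apply~\eqref{eq:entropy} to $L_p-L_{p\vee r}=[L_p-L_r]_+$. The other claims follow from Lemma~\ref{lem:join} and from $[x+y]_+\leq[x]_++[y]_+$.
\end{proof}

\section{The rate function and its properties}
\label{sec:rate}

\subsection{Schur concavity and the closure operator}

The proof of the next statement takes nothing from Section~\ref{sec:cost} except the existence of $p\vee r$, which is needed to state~\eqref{eq:transport}.

\begin{corollary}[Schur concavity]\label{cor:schur}
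If $p\preceq s$ are probability vectors, then
\begin{equation}\label{eq:schur}
 0\leq R_q(\delta;p)-R_q(\delta;s)\leq H_q(p)-H_q(s).
\end{equation}
That is, $R_q(\delta;\cdot)$ and $H_q-R_q(\delta;\cdot)$ are Schur-concave. Moreover, \eqref{eq:transport} holds for all $p$ and $r$.
\end{corollary}

\begin{proof}
Both functions are symmetric, so by Lemma~\ref{lem:transfers} we may assume that $p$ arises from $s$ by one transfer, with $p_a=\lambda s_a+(1-\lambda)s_b$. Choose compositions with $\bm w_n/n\to s$. Let $\bm u_n$ arise from $\bm w_n$ by the transfer between $a$ and $b$ for which $u_{n,a}=\lfloor\lambda w_{n,a}+(1-\lambda)w_{n,b}\rfloor$. Then $\bm u_n\preceq\bm w_n$ and $\bm u_n/n\to p$. Taking logarithms in~\eqref{eq:finite} and using~\eqref{eq:types} gives~\eqref{eq:schur}.

For arbitrary $p,r$ and $s=p\vee r$, two applications of~\eqref{eq:schur} give
\[
 R_q(\delta;p)-H_q(p)+H_q(s)\leq R_q(\delta;s)\leq R_q(\delta;r).\qedhere
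\]
\end{proof}

The uniform vector $u_q$ is majorized by every $p$, so in particular
\[
 0\leq R_q(\delta;u_q)-R_q(\delta;p)\leq1-H_q(p).
\]

The closure operator of~\cite{ABCR} acts on functions of the composition by
\[
 (\Pp f)(p):=\inf_r\{K_q(p,r)+f(r)\}.
\]
The choice $r=p$ shows that $\Pp f\leq f$. Therefore~\eqref{eq:cost} and~\eqref{eq:transport} say that $R_q(\delta;\cdot)$ is a fixed point of $\Pp$. Likewise, the triangle inequality in Corollary~\ref{cor:integral} gives $\Pp(\Pp f)=\Pp f$.

\subsection{Constant-weight codes}

The remaining parts of~\cite[Corollary~4.6]{ABCR} concern constant-weight codes. They follow from~\eqref{eq:schur} much as they do there, and we include the deduction for completeness. Let $A_q(n,d,w)$ be the largest size of a code of length $n$ and distance at least $d$ whose words have $w$ nonzero symbols. Let $R_q(\delta,\omega)$ be the corresponding rate, with $d=\lceil\delta n\rceil$ and $w=\lceil\omega n\rceil$. Put
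\[
 p_\omega:=\Bigl(1-\omega,\frac{\omega}{q-1},\dots,\frac{\omega}{q-1}\Bigr),\qquad
 h_q(\omega):=H_q(p_\omega),\qquad
 \omega_*:=\frac{q-1}{q}.
\]

\begin{corollary}[The constant-weight rate]\label{cor:cw}
The function $f(\omega)=R_q(\delta,\omega)$ satisfies
\[
 f(\omega)=R_q(\delta;p_\omega)=\min_{0\leq\theta\leq1}\{K_q(p_\omega,p_\theta)+f(\theta)\}.
\]
Both $f$ and $h_q-f$ are nondecreasing on $[0,\omega_*]$ and nonincreasing on $[\omega_*,1]$. The function $f$ is absolutely continuous, $f'$ lies between $0$ and $h_q'$ almost everywhere, and $f'(\omega_*)$ exists and equals $0$.
\end{corollary}

\begin{proof}
Let $\bm u$ be a composition with $u_0=n-w$ whose other entries sum to $w$ and differ by at most one. There are at most $(n+1)^{q-1}$ compositions of length-$n$ words of weight $w$. Each of them majorizes $\bm u$, because unit transfers between nonzero symbols bring it to a permutation of $\bm u$. By Theorem~\ref{thm:finite},
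\[
 A_q(n,d;\bm u)\leq A_q(n,d,w)\leq(n+1)^{2q-2}A_q(n,d;\bm u).
\]
This proves the first equality. The second follows from~\eqref{eq:cost} and~\eqref{eq:transport}, the minimum being attained at $\theta=\omega$.

If $\theta$ lies between $\omega$ and $\omega_*$, then $p_\theta$ is a convex combination of $p_\omega$ and $u_q$, so $p_\theta\preceq p_\omega$. By~\eqref{eq:schur},
\[
 0\leq f(\theta)-f(\omega)\leq h_q(\theta)-h_q(\omega).
\]
This gives all the other claims, because $h_q$ is absolutely continuous and $h_q'(\omega_*)=0$.
\end{proof}

\section*{Appendix A. Rounding of compositions}

In~\cite{ABCR} the rate is defined for rational $p$, along the lengths $n$ for which $np$ is integral. These lengths are the multiples of one integer. We check that~\eqref{eq:rate} does not depend on the sequence $\bm w_n$, and does not change when $n$ is restricted to the multiples of a fixed $m$. In particular, the two definitions agree.

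Take two sequences $\bm w_n$ and $\bm w'_n$ for the same $p$. Put $n'=m\lfloor n/m\rfloor$, and let $\bm z_n$ be the entrywise minimum of $\bm w_n$ and $\bm w'_{n'}$. Appending suitable fixed suffixes embeds $T(\bm z_n)$ isometrically in both $T(\bm w_n)$ and $T(\bm w'_{n'})$. Lemma~\ref{lem:averaging} and the inequality $\lceil\delta n'\rceil\leq\lceil\delta n\rceil$ give
\[
 A_q(n,\lceil\delta n\rceil;\bm w_n)\leq
 \frac{|T(\bm w_n)|}{|T(\bm z_n)|}\,A_q(n',\lceil\delta n'\rceil;\bm w'_{n'}).
\]
Since $\bm z_n/n\to p$, the fraction is $q^{o(n)}$ by~\eqref{eq:types}. So the upper limit for the first sequence over all lengths is at most the upper limit for the second over the multiples of $m$. The latter is at most the upper limit for the second sequence over all lengths. Exchanging the two sequences shows that all these upper limits coincide.

\end{document}
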